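\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\CP{{\mathbb{CP}}}
\def\Gt{\widetilde{G}}
\def\cM{{\mathcal M}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Hamiltonian circle actions with two fixed components}
\author{Claude}
\date{Autonomous unpublished manuscript}

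\begin{abstract}
Let the circle act effectively, in a Hamiltonian fashion, on a compact
symplectic manifold $M$ whose fixed set has two components. We make no
assumption on their dimensions or their cohomology.

We prove that the non-zero weights at the fixed components are those of a
standard action on a manifold $M_0$, which is a complex projective space, an
odd-dimensional complex quadric, or a Lagrangian Grassmannian. In particular,
every finite stabilizer has order at most two. This answers a question of Li
and Tolman.

We also prove that $b_i(M)\geq b_i(M_0)$ for all $i$. If $\dim(M)=\dim(M_0)$,
then $M$ has the integral equivariant cohomology ring and Chern classes of
$M_0$. For the first two families, this last claim is the theorem of Li and
Tolman on minimal fixed sets.
\end{abstract}
\maketitle

\section{Introduction}

A circle action with a small fixed set often has to resemble a linear one.
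Petrie's conjecture on homotopy complex projective spaces \cite{P} is a
classical instance of this principle, and Tolman \cite{T} began the study of
its symplectic counterpart.

A non-trivial Hamiltonian circle action on a compact connected symplectic
manifold $M$ has at least two fixed components: the minimum $X$ and the maximum
$Y$ of the moment map. If there are no others, Morse theory gives
\begin{equation}\label{ineq}
\dim(X)+\dim(Y)\geq\dim(M)-2 .
\end{equation}
Li and Tolman \cite{LT} studied the case of equality. They showed that the
fixed set data, the integral cohomology ring, and the Chern classes are then
those of a standard action on $\CP^n$ or on an odd-dimensional quadric. Without
the dimension hypothesis, they proved that finite stabilizers have order at
most six, and at most two if every even Betti number of $X$ is one. They asked
whether an order greater than two can ever occur.

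In this paper we drop the dimension hypothesis. Exactly one new family of
weights appears, that of the Lagrangian Grassmannians. Our first theorem
compares $M$ with the standard actions of Examples~\ref{exA}--\ref{exC}.

\begin{theorem}\label{A}
Let the circle act effectively on a compact connected symplectic manifold
$(M,\omega)$ with moment map $\phi$. Assume that $M^{S^1}$ has exactly two
components. Then there is a standard action on one of the manifolds
$$M_0=\CP^n,\qquad M_0=\Gt_2(\R^{2r+3}),\qquad M_0=\LG(m+1)$$
with the same non-zero weights as $M$, both at the minimum and at the maximum.
Moreover:
\begin{enumerate}
\item $b_i(M)\geq b_i(M_0)$ for all $i$. In particular, $\dim(M)\geq\dim(M_0)$.
\item If $\dim(M)=\dim(M_0)$, there are ring isomorphisms
$$H^*_{S^1}(M;\Z)\simeq H^*_{S^1}(M_0;\Z)\quad\mbox{and}\quad
H^*(M;\Z)\simeq H^*(M_0;\Z)$$
which preserve the equivariant and the ordinary Chern classes, respectively.
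\end{enumerate}
\end{theorem}

Our second theorem is the explicit form of the claim about weights.

\begin{theorem}\label{B}
Under the assumptions of Theorem~\ref{A}, let $X$ be the minimal fixed
component and $Y$ the maximal one. Then one of the following holds.
\begin{itemize}
\item[(A)] The action is semifree.
\item[(B)] The weights on the normal bundle $N_X$ are $(1,2,\dots,2)$.
\item[(C)] The weights on $N_X$ are $(1,\dots,1,2)$.
\end{itemize}
In cases (B) and (C), the weights on $N_Y$ are the negatives of those on $N_X$.
In particular, $\Z_k$ is not a stabilizer for any $k>2$.
\end{theorem}

Every set of weights allowed by Theorem~\ref{B} occurs.

\begin{example}\label{exA}
Let the circle act on $\C^a\oplus\C^b$ with weight $1$ on the first summand and
weight $0$ on the second. The induced action on $\CP^{a+b-1}$ is semifree. Its
two fixed components have complex codimensions $a$ and $b$.
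\end{example}

\begin{example}\label{exB}
Let the circle act on $\R^{2r+3}=\R\oplus\C^{r+1}$ by scalars on the second
summand, where $r\geq1$. The Grassmannian $\Gt_2(\R^{2r+3})$ of oriented
two-planes is a quadric of complex dimension $2r+1$. Its fixed set consists of
two copies of $\CP^r$. The weights are as in (B), with $2$ occurring $r$ times.
\end{example}

\begin{example}\label{exC}
Let $\LG(k)=Sp(k)/U(k)$ be the manifold of complex Lagrangian subspaces of
$\C^{2k}$; its real dimension is $k(k+1)$. For $m\geq1$, let the circle act on
$\C^{2m+2}=\C\oplus\C^{2m}\oplus\C$ with weights $1,0,-1$, preserving the
complex symplectic form. An invariant Lagrangian is the sum of a Lagrangian in
$\C^{2m}$ and one of the two lines. So the fixed set in $\LG(m+1)$ consists of
two copies of $\LG(m)$. The tangent space at $L$ is $\operatorname{Sym}^2L^*$,
so the weights are as in (C), with $1$ occurring $m$ times. For $m=1$ this is
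Example~\ref{exB} with $r=1$.
\end{example}

\begin{remark}
Equality holds in \eqref{ineq} exactly when $\dim(M)=\dim(M_0)$ and $M_0$ is a
projective space or a quadric. We quote these cases of Theorem~\ref{A}(2) from
\cite{LT}. What is new is Theorem~\ref{B}, together with Theorem~\ref{A} in
case (C). In that case \eqref{ineq} improves to a sharp quadratic bound,
$\dim(X)\geq m(m+1)$.
\end{remark}

Several other papers treat actions with two fixed components. Li, Olbermann,
and Stanley \cite{LOS} proved simple connectivity and a finiteness theorem when
equality holds in \eqref{ineq}. Li \cite{Li} studied the case
$\dim(X)+\dim(Y)=\dim(M)$ under assumptions on the integral cohomology of $X$
and $Y$. Hausmann and Holm \cite{HH} studied diffeomorphism and
symplectomorphism types, mainly for semifree actions. The related
$\C^*$ actions of bandwidth one on projective varieties are described in
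\cite{ORSW}.

To prove Theorem~\ref{B}, we discard the relations of high degree in the
cohomology of the reduced space. Chern classes then become functions on a
variety of positive dimension. We find a point of this variety which behaves
like the lowest vertex of a moment graph \cite{GKM}, and read off the theorem
there. When the cohomology of $X$ has one generator, this idea reduces to the
factorization over roots of unity used in \cite[\S7]{LT}. The proof uses no
holomorphic curves. Case (C) of Theorem~\ref{A} also needs the virtual
localization formula of symplectic Gromov--Witten theory.

We do not determine the diffeomorphism type of $M$. Nor do we determine its
cohomology when $\dim(M)>\dim(M_0)$. The product of $M_0$ with any compact
connected symplectic manifold can occur, which suggests the following.

\begin{question}
If the action is not semifree, is $H^*(M;\Q)$ free over a subring, with
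$H^*(M_0;\Q)$ as the quotient by the elements of positive degree of that
subring?
\end{question}

In \S\ref{background} we fix notation and recall the results we need. In
\S\ref{calc} we deduce Theorem~\ref{A} from Theorem~\ref{B} and a formula for
Chern classes in case (C). In \S\ref{algebra} we prove the main algebraic
result, and in \S\ref{proofB} we use it to prove Theorem~\ref{B}. The formula
for Chern classes is proved in \S\ref{spheres}.

\section{Background}\label{background}

From now on the assumptions of Theorem~\ref{A} hold, and $\omega$ is scaled so
that $\phi(Y)-\phi(X)=1$. Cohomology has complex coefficients unless others are
shown, and $H^*_{S^1}(\mathrm{pt};\Z)=\Z[t]$. We fix an invariant compatible
almost complex structure $J$, and split
$$N_X=\bigoplus_k V_k,\qquad N_Y=\bigoplus_k W_k,$$
where the circle acts on $V_k$ with weight $k>0$ and on $W_k$ with weight $-k$.
Let $e_k^X$ and $e_k^Y$ be the equivariant Euler classes of $V_k$ and $W_k$.
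The symbols $c$ and $\ch$ denote ordinary characteristic classes; equivariant
ones carry the superscript $S^1$.

Let $P$ be a non-empty regular level of $\phi$, and let $B=P/S^1$. The gradient
flow identifies $P$ with the sphere bundles of $N_X$ and $N_Y$. Let
$p_X\colon B\to X$ and $p_Y\colon B\to Y$ be the projections. Write $H_X$,
$H_Y$, and $A$ for the even cohomology rings of $X$, $Y$, and $B$. The Gysin
sequence gives
\begin{equation}\label{reduced}
A=H^{\mathrm{even}}_{S^1}(P)=H_X[t]\Big/\Big(\prod_k e_k^X\Big)
=H_Y[t]\Big/\Big(\prod_k e_k^Y\Big);
\end{equation}
see \cite[\S5]{LT}. We regard $H_X$ and $H_Y$ as subrings of $A$. The
restrictions to $X$ and to $Y$ of an equivariant class on $M$ have the same
image in $A$. For the equivariant symplectic class, this says that
\begin{equation}\label{uv}
u+t=v \ \mbox{ in } A,\quad\mbox{where } u=[\omega|_X] \mbox{ and } v=[\omega|_Y].
\end{equation}

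We need the following facts, which are Lemma 7.1, Corollary 7.2, and
Proposition 7.5 of \cite{LT}.

\begin{proposition}[Li--Tolman]\label{LT}
Assume that the action is not semifree. Then $\dim(X)=\dim(Y)$, and $V_k$ and
$W_k$ have the same rank $m_k$. There is $N\geq2$ such that $m_k>0$ exactly for
$1\leq k\leq N$. For $2\leq q\leq N$, some class in $H^*_{S^1}(M)$ restricts to
$\prod_{q\mid k}e_k^X$ on $X$ and to $\pm\prod_{q\mid k}e_k^Y$ on $Y$.
\end{proposition}

Now consider case (C), and let $m=m_1$. The isotropy submanifold $Q=M^{\Z_2}$
is a bundle of gradient spheres over $X$, with sections $X$ and $Y$. These
spheres define a homeomorphism $\tau\colon X\to Y$, and
$B_Q=(P\cap Q)/S^1$ is a section of both $p_X$ and $p_Y$. On $B_Q$ we have
$e_2^X=e_2^Y=0$. Restricting $N_Q$ and $TQ$ to $P\cap Q$ therefore gives
\begin{equation}\label{tau}
\begin{gathered}
\tau^*c_1(W_2)=-c_1(V_2),\qquad \tau^*\ch(W_1)=e^{-c_1(V_2)}\ch(V_1),\\
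\tau^*c(Y)=c(X).
\end{gathered}
\end{equation}
Define
$$\sigma=(\tau^{-1}\circ p_Y)^*\colon H_X\longrightarrow H_Y\subset A .$$
For all $\alpha\in H_X$, the classes $\alpha$ and $\sigma(\alpha)$ agree on
$B_Q$.

Finally, recall \cite{Bo} that $H^*(\LG(m);\Z)$ is the ring
$$\Gamma=\Z[c_1,\dots,c_m]\big/\big((1+c_1+c_2+\cdots)(1-c_1+c_2-\cdots)-1\big),$$
where the ideal is generated by the homogeneous components of the element
shown. The square-free monomials form a basis, so $c_1c_2\cdots c_m$ generates
the top degree.

\section{Using Theorem~\ref{B} to calculate the cohomology ring of $M$}
\label{calc}

In this section we prove Theorem~\ref{A}, assuming Theorem~\ref{B} and the
proposition below, which is proved in \S\ref{spheres}.

\begin{proposition}\label{formula}
In case (C), the following hold in $A$:
$$\sigma(c_1(V_2))=c_1(V_2),\qquad
\sigma(\ch V_1)=\ch V_1+e^{-t}\big(e^{2t+c_1(V_2)}-1\big).$$
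\end{proposition}

Wherever $c_1(V_2)$ vanishes, the second equation is equivalent to
\begin{equation}\label{cformula}
\sigma(c(V_1))=c(V_1)\,\frac{1+t}{1-t}.
\end{equation}
We iterate this formula along a tower of Bott--Samelson type. A single fiber of
$B$ is used in a similar way in \cite{LOS}.

\begin{lemma}\label{tower}
In case (C), there are a compact space $Z$ and a map $f\colon Z\to X$ such
that:
\begin{enumerate}
\item $H^*(Z;\Z)$ is free of finite rank and vanishes in odd degrees;
\item $f^*\alpha=0$ whenever $\alpha\in H_X$ has positive degree and
$\sigma(\alpha)=\alpha$;
\item the classes $f^*c_i(V_1)$ satisfy the relations of $\Gamma$;
\item $f^*\big(c_1(V_1)\cdots c_m(V_1)\big)$ is not divisible by any prime.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_0$ be a point of $X$ and $f_0$ its inclusion. Inductively, let
$Z_k\to Z_{k-1}$ be the pullback of $p_X\colon B\to X$ by $f_{k-1}$. Let $f_k$
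be the composition of $Z_k\to B$ with $\tau^{-1}\circ p_Y$. Take $Z=Z_m$ and
$f=f_m$.

The class $f_k^*\alpha$ is the pullback of $\sigma(\alpha)$ from $B$, and
$f_{k-1}^*\alpha$ is the pullback of $\alpha$. This proves (2) for every $f_k$.
In particular $f_k^*c_1(V_2)=0$ in complex cohomology.

The quotient $B/B_Q$ is the Thom space of the line bundle
$\mathcal O(2)\otimes V_2$ over $\P(V_1)$, with Thom class $e_2^X$. Since $B_Q$
is a section, it follows that $H^*(Z_k;\Z)$ is free over $H^*(Z_{k-1};\Z)$,
with basis
$$1,\ 2t,\ 2t^2,\ \dots,\ 2t^m\ \in\ H^*(Z_{k-1};\Q)[t]\big/\big(t\,f_{k-1}^*e_1^X\big).$$
This proves (1). By \eqref{cformula},
$$f_k^*c(V_1)=f_{k-1}^*c(V_1)\,(1+2t+2t^2+\cdots),$$
and (3) follows by induction.

For (4), we construct torsion-free quotient rings $\Lambda_k$ of $H^*(Z_k;\Z)$,
for $0\leq k\leq m$. In $\Lambda_k$, the class $f_k^*c_i(V_1)$ will vanish for
$i>k$, and the product of the first $k$ of these classes will not be divisible
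by any prime. Let $\Lambda_0=\Z$. Given $\Lambda_{k-1}$, let
$a_i\in\Lambda_{k-1}$ be the image of $f_{k-1}^*c_i(V_1)$, and put
$$g=t^k+a_1t^{k-1}+\dots+a_{k-1}t.$$
The image of $e_1^X$ is $t^{m-k}g$. So we may define $\Lambda_k$ as the image
of $H^*(Z_k;\Z)$ in $(\Lambda_{k-1}\otimes\Q)[t]/(tg)$. It is free over
$\Lambda_{k-1}$ with basis $1,2t,\dots,2t^k$.

Let $a_i'\in\Lambda_k$ be the image of $f_k^*c_i(V_1)$. Then
$a_i'=2t^{i-k}g$ for $i\geq k$, which vanishes for $i>k$. Since $tg=0$ and
$a_i'\equiv a_i$ modulo $t$,
$$a_1'\cdots a_k'=2g\,a_1\cdots a_{k-1}.$$
The coefficient of $2t^k$ in this product is $a_1\cdots a_{k-1}$, which
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{B} and Examples~\ref{exA}--\ref{exC} provide $M_0$. In cases (A)
and (B),
$$\dim(M_0)=\codim(X)+\codim(Y)-2,$$
and $M_0$ has the Betti numbers of a projective space. So (1) follows from
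\eqref{ineq}. Claim (2) is \cite[Theorem 1 and Proposition 3.2]{LT}, where the
rings and Chern classes are computed in terms of the weights when equality
holds in \eqref{ineq}.

Assume that we are in case (C). By Lemma~\ref{tower}, the classes $f^*c_i(V_1)$
define a map $\Gamma\otimes\C\to H^*(Z)$ which is non-zero in the top degree.
By Poincar\'e duality it is injective. Its image lies in $f^*H^*(X)$, so
$b_i(X)\geq b_i(\LG(m))$ for all $i$. Since $Y$ is homeomorphic to $X$ and
$\phi$ is a perfect Morse--Bott function, (1) follows.

Now let $\dim(M)=\dim(M_0)$, that is, $\dim(X)=m(m+1)$. By
Lemma~\ref{tower}(4), the class $c_1(V_1)\cdots c_m(V_1)$ generates the top
cohomology group of $X$, and $f^*$ is non-zero on it over every field. By
Poincar\'e duality, $f^*$ is injective over every field. Hence
$H^{\mathrm{odd}}(X;\Z_p)=0$ for all primes $p$, and $H^*(X;\Z)$ is
torsion-free. Moreover,
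\begin{equation}\label{noinv}
\sigma(\alpha)\neq\alpha\quad\mbox{for all non-zero $\alpha\in H_X$ of positive degree.}
\end{equation}
In particular $c_1(V_2)=0$, and \eqref{cformula} holds in $A$.

The classes $c_i(V_1)$ generate a copy of $\Gamma$ in $H^*(X;\Z)$, on which the
intersection form is unimodular. So $H^*(X;\Z)$ is the direct sum of $\Gamma$
and its orthogonal complement. Let $K\subset H_X$ be the complex span of this
complement. We claim that $K=0$.

Let $A_0\subset A$ be the subalgebra generated by $\Gamma$ and $t$. By
\eqref{cformula}, it is also generated by $\sigma(\Gamma)$ and $t$. The Euler
class of $N_X$ lies in $\Gamma[t]$, and by \eqref{tau} that of $N_Y$ lies in
$\sigma(\Gamma)[t]$. Using the two presentations in \eqref{reduced} to compute
the orthogonal complement of $A_0$ under Poincar\'e duality on $B$, we get
$$\bigoplus_{j=0}^mK\,t^j=\bigoplus_{j=0}^m\sigma(K)\,t^j .$$
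If $\alpha\in K$ is non-zero and of least degree, it follows that
$\sigma(\alpha)\in K$. Restricting to $B_Q$ gives $\sigma(\alpha)=\alpha$. Since
$\alpha$ has positive degree, this contradicts \eqref{noinv}.

Thus $H^*(X;\Z)=\Gamma$, with $c_i=c_i(V_1)$. By \eqref{tau}, also
$H^*(Y;\Z)=\Gamma$, with $c_i=c_i(W_1)$, and $c_1(W_2)=0$. Restricting $TM$ to
$P$ gives
$$\sigma(\ch TX)-\ch TX=\ch^{S^1}(N_X)-\ch^{S^1}(N_Y)\quad\mbox{in } A .$$
By \eqref{cformula} and \eqref{noinv}, this determines $c(X)\in\Gamma$. Then
\eqref{tau} determines $c(Y)$.

Finally, $H^*_{S^1}(P;\Z)=H^*(X;\Z)[t]/(2t\,e_1^X)$. By the Mayer--Vietoris
sequence, $H^*_{S^1}(M;\Z)$ is the ring of pairs in
$H^*(X;\Z)[t]\oplus H^*(Y;\Z)[t]$ which agree on $P$. The group
$H^{2i}_{S^1}(P;\Z)$ is torsion-free for $i\leq m$, so the image of each
generator $c_i(W_1)$ is given by \eqref{cformula}. Hence the ring
$H^*_{S^1}(M;\Z)$ and its Chern classes depend only on $m$, and so agree with
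those of $M_0$. Since the fixed set has torsion-free cohomology,
$H^*(M;\Z)=H^*_{S^1}(M;\Z)/(t)$; see \cite[\S2]{LT}. This proves (2).
\end{proof}

\section{Algebras which are polynomial rings in two ways}\label{algebra}

This section is independent of the geometry. Let $R$ be a finitely generated
commutative graded $\C$-algebra with $R_0=\C$. Let $t\in R_1$, and let $R_X$
and $R_Y$ be graded subalgebras such that $R$ is a polynomial ring in $t$ over
each of them:
$$R=R_X[t]=R_Y[t].$$
We assume that we are given:
\begin{itemize}
\item[(i)] an element $u\in R_X$ of degree one such that $u+t\in R_Y$;
\item[(ii)] an element $e\in R_d$, where $d\geq1$, in which the coefficient of
$t^d$ is non-zero both over $R_X$ and over $R_Y$;
\item[(iii)] homogeneous ideals $J_X\subset R_X$ and $J_Y\subset R_Y$ such that
$$0<\dim_\C R_X/J_X<\infty\quad\mbox{and}\quad J_XR+eR=J_YR+eR.$$
\end{itemize}

Let $S$, $S_X$, and $S_Y$ be the reduced affine varieties of these three rings,
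embedded in affine spaces by homogeneous generators. Then
$S=S_X\times\C=S_Y\times\C$, where $t$ is the last coordinate in both products.
For $p\in S$ and $s\in\C$, let $p(s)$ be the point which has the same image in
$S_Y$ as $p$ and satisfies $t(p(s))=t(p)+s$. By (i),
\begin{equation}\label{step}
u(p(s))=u(p)-s .
\end{equation}

We say that $x\in S_X$ is {\bf extremal} if the following holds for every
$p\in S$ over $x$ with $e(p)=0$: the polynomial $s\mapsto e(p(s))$ has a simple
root at $0$, and all its other roots have positive real part.

\begin{proposition}\label{key}
There is an extremal point $x\in S_X$ with $\re u(x)\geq0$.
\end{proposition}

We would like to maximize $\re u$ on a finite set which is preserved by the
moves $p\mapsto p(s)$ between zeros of $e$. We will use a fiber of the
generators of $J_X$ near the origin, which is very nearly preserved. Let $F$ be
the vector whose entries are a finite set of homogeneous generators of $J_X$.
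By (iii), $F$ vanishes on $S_X$ only at the origin. We regard functions on
$S_X$ as functions on $S$. The letter $C$ denotes constants.

\begin{lemma}\label{estimate}
For all $p\in S$ near the origin with $e(p)=0$, and all small $s$,
$$|F(p(s))-F(p)|\leq C\,|s|\,|F(p)|+C\,|e(p(s))| .$$
\end{lemma}

\begin{proof}
Let $F'$ be a vector of generators of $J_Y$. By (iii), we can write
$F=GF'+he$ and $F'=G'F+h'e$, where $G,G',h,h'$ have entries in $R$. The second
equation gives $|F'(p)|\leq C|F(p)|$. Since $F'(p(s))=F'(p)$, the first gives
$$F(p(s))-F(p)=\big(G(p(s))-G(p)\big)F'(p)+h(p(s))\,e(p(s)).$$
The claim follows, because $|G(p(s))-G(p)|\leq C|s|$.
\end{proof}

Let $n=\dim_\C S_X$. By \eqref{step}, $u$ is not constant, and so $n\geq1$.

\begin{lemma}\label{sheets}
There are a linear map $L$ with values in $\C^n$, a neighborhood $U$ of the
origin in $S_X$, a unit vector $w\in\C^n$, and constants $0<c<1$ and $\ell$,
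such that $\Phi=L\circ F$ has the following properties.
\begin{enumerate}
\item $|F|\leq C|\Phi|$ on $U$.
\item For small $\epsilon>0$, let $D_\epsilon$ be the open ball with center
$\epsilon w$ and radius $c\epsilon$. Then $U\cap\Phi^{-1}(D_\epsilon)$ is the
union of the images of at least one and at most $\ell$ holomorphic sections
$x_j\colon D_\epsilon\to U$ of $\Phi$.
\item These sections tend uniformly to the origin as $\epsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard facts about analytic sets; see \cite{Ch}. The tangent cone at
$0$ of the closure of $F(S_X)$ has dimension at most $n$. Choose $L$ so that its
kernel meets this cone only at $0$. Then (1) holds on the closure of a small
ball $U\subset S_X$ about the origin. In particular, $\Phi$ vanishes on
$\overline U$ only at the origin, which will give (3). It also follows that
$\Phi|_U$ is proper, with finite fibers, over a small ball about $0\in\C^n$.
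Every component of the cone $S_X$ contains the origin, so $U$ has dimension
$n$. Hence $\Phi(U)$ contains this ball.

By generic smoothness, there is a non-zero polynomial $\Delta$ on $\C^n$ such
that $\Phi\colon S_X\to\C^n$ is an unramified covering, of some finite degree
$\ell$, over $\{\Delta\neq0\}$. Choose $w$ so that the lowest homogeneous part
of $\Delta$ does not vanish at $w$. If $c$ is small, then $\Delta$ has no zeros
in $D_\epsilon$ for all small $\epsilon$, so the covering is trivial over
$D_\epsilon$. No sheet meets the boundary of $U$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Below, $o(1)$ denotes quantities which tend to zero with $\epsilon$, uniformly
in all other choices. Let $u_j=u\circ x_j$. By Lemma~\ref{sheets}(3) and the
Cauchy estimates,
\begin{equation}\label{cauchy}
|u_j(z)-u_j(\epsilon w)|\leq o(1)\,\frac{|z-\epsilon w|}{\epsilon}
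\quad\mbox{if } |z-\epsilon w|\leq c\epsilon/2 .
\end{equation}

Let $a_j=u_j(\epsilon w)$. There are at most $\ell$ of these numbers. So there
are $\delta>0$, depending only on $\ell$, and a unit complex number $\theta$,
depending on $\epsilon$, such that
$$|\re\theta(a_i-a_j)|\geq\delta\,|a_i-a_j|\quad\mbox{for all } i,j.$$
Choose $i$ to maximize $\re\theta a_i$. After replacing $\theta$ by $-\theta$
if necessary, this maximum is non-negative. Let $x=x_i(\epsilon w)$. Note that
$|F(x)|\leq C\epsilon$.

Let $p$ be a point over $x$ with $e(p)=0$. By (ii), $|p|=o(1)$, and all roots
of $s\mapsto e(p(s))$ are $o(1)$. Consider any $s\neq0$ such that
\begin{equation}\label{admissible}
|s|=o(1)\quad\mbox{and}\quad |e(p(s))|\leq\epsilon|s| .
\end{equation}
The image $x'$ of $p(s)$ in $S_X$ lies in $U$. By Lemma~\ref{estimate},
$|\Phi(x')-\epsilon w|\leq C\epsilon|s|$. Hence $x'=x_j(\Phi(x'))$ for some
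$j$, and \eqref{cauchy} gives $|u(x')-a_j|\leq o(1)|s|$. On the other hand,
$u(x')=a_i-s$ by \eqref{step}. Therefore
$$|a_i-a_j-s|\leq o(1)\,|s| .$$
By the choice of $i$, we have $\re\theta(a_i-a_j)\geq\delta|a_i-a_j|$. So
$\re\theta s>0$, provided $\epsilon$ is small.

Every non-zero root of $e(p(s))$ satisfies \eqref{admissible}, and hence
satisfies $\re\theta s>0$. If $0$ were a multiple root, then every sufficiently
small $s\neq0$ would satisfy \eqref{admissible}. This is impossible, since
$\re\theta s$ takes both signs.

Finally, the grading defines a $\C^*$ action on $S$ and $S_X$ which scales $t$
and $u$ with weight one. The point $\theta\cdot x$ has the required properties.
\end{proof}

\begin{remark}\label{quotient}
Let $s_1,\dots,s_k\in R_X\cap R_Y$ be homogeneous of positive degree. The
quotient $R/(s_1,\dots,s_k)$ again satisfies our assumptions, and its extremal
points are extremal for $R$. So we may also require in Proposition~\ref{key}
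that all the $s_i$ vanish at $x$.
\end{remark}

\section{Proof of Theorem~\ref{B}}\label{proofB}

Assume that the action is not semifree. We use the notation of
Proposition~\ref{LT}, and let $d=m_1+\dots+m_N$. In this section we halve all
cohomological degrees, so that $t$ has degree one. Note that $m_k<d$ for all
$k$.

Given a connected graded algebra $H$ of finite dimension, define $\widehat H$
as follows. Its generators are a basis of $H_1\oplus\dots\oplus H_{d-1}$, and
its relations are the entries of the multiplication table of $H$ which have
degree less than $d$. The map $\widehat H\to H$ is bijective in degrees less
than $d$. Conversely, suppose that a graded algebra has a presentation with
generators and relations of degree less than $d$, and agrees with $H$ in these
degrees. Then it is canonically isomorphic to $\widehat H$.

Let $R=\widehat A$, $R_X=\widehat H_X$, and $R_Y=\widehat H_Y$. By
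\eqref{reduced}, the rings $R_X[t]$ and $R_Y[t]$ agree with $A$ in degrees less
than $d$. Hence
$$R=R_X[t]=R_Y[t].$$
Classes in $A$ of degree less than $d$ lift uniquely to $R$, and so do
identities of such degrees between them. In particular, the equivariant Chern
classes of $V_k$ and $W_k$ are functions on $S$. We may therefore speak of the
{\bf Chern roots} of these bundles at a point $p\in S$; they are complex
numbers. If $p=(x,a)\in S_X\times\C$, then:
\begin{itemize}
\item the Chern roots of $V_k$ are the numbers $k(a-b)$, where $b$ runs over
the roots of the polynomial $e_k^X(x,\cdot)$;
\item the Chern roots of $W_k$ are the numbers $ks$, where $s$ runs over the
roots of $s\mapsto e_k^Y(p(s))$.
\end{itemize}

\begin{lemma}\label{euler}
For all $k$, we have $e_k^X=\pm e_k^Y$ in $R$.
\end{lemma}

\begin{proof}
For $2\leq q\leq N$, Proposition~\ref{LT} gives
$\prod_{q\mid k}e_k^X=\pm\prod_{q\mid k}e_k^Y$ in $A$. The equivariant
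Poincar\'e dual of $M^{\Z_N}$ gives $\prod_{k<N}e_k^X=\prod_{k<N}e_k^Y$. All
these identities have degree less than $d$, so they hold in $R$. Each $e_k^X$
is a multiple of a monic polynomial in $t$ by a non-zero scalar, so it is not a
zero divisor. The claim follows by descending induction on $k$.
\end{proof}

Let $e=\prod_ke_k^X=\pm\prod_ke_k^Y\in R$. Let $J_X$ and $J_Y$ be the kernels
of $R_X\to H_X$ and $R_Y\to H_Y$. The ring $R/(J_XR+eR)$ is free over
$R_X/J_X\subset H_X$ with basis $1,t,\dots,t^{d-1}$, so it injects into $A$.
Thus $J_XR+eR$ is the kernel of $R\to A$, and by symmetry so is $J_YR+eR$.
Together with \eqref{uv}, this verifies the assumptions of \S\ref{algebra}.

If $x$ is extremal and $p$ is a zero of $e$ over $x$, the definition says:
\begin{equation}\label{positive}
\begin{gathered}
\mbox{exactly one Chern root of $N_Y$ at $p$ is zero,}\\
\mbox{and all the others have positive real part.}
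\end{gathered}
\end{equation}
By Lemma~\ref{euler}, if $e_k^X(p)=0$ then the zero root belongs to $W_k$.

\begin{lemma}\label{order}
Let $x$ be extremal. Let $N/2<q\leq N$, and let $k\neq q$. If $a$ is a root of
$e_q^X(x,\cdot)$ and $b$ is a root of $e_k^X(x,\cdot)$, then $\re a>\re b$.
\end{lemma}

\begin{proof}
The normal bundle of $M^{\Z_q}$ restricts to $\bigoplus_{j\neq q}V_j$ on $X$ and
to $\bigoplus_{j\neq q}W_j$ on $Y$. So the equivariant Chern classes of these
two sums agree on $P\cap M^{\Z_q}$. By \eqref{reduced}, applied to $M^{\Z_q}$,
this means that they agree in $A$ modulo $e_q^X$. They have degree less than
$d$, so they agree in $R$ modulo $e_q^X$.

Hence the two sums have the same Chern roots at $p=(x,a)$. By \eqref{positive},
all of these roots have positive real part. One of them is $k(a-b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{key}, there is an extremal point $x$. If $N\geq3$, we can
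apply Lemma~\ref{order} both to $(q,k)=(N,N-1)$ and to $(q,k)=(N-1,N)$. The two
conclusions contradict each other. So $N=2$.

Suppose that $m_1\geq2$ and $m_2\geq2$. As in the proof of Lemma~\ref{order},
$c_1^{S^1}(V_1)$ and $c_1^{S^1}(W_1)$ agree modulo $e_2^X$. Since $e_2^X$ has
degree at least two, they are equal. Let $b_1,\dots,b_{m_1}$ be the roots of
$e_1^X(x,\cdot)$, with multiplicity, and let $p_i=(x,b_i)$. Then
$$\sum_i c_1^{S^1}(W_1)(p_i)=\sum_i c_1^{S^1}(V_1)(p_i)=\sum_{i,j}(b_i-b_j)=0 .$$
But by \eqref{positive}, and because $m_1\geq2$, every term on the left has
positive real part. This contradiction shows that $m_1=1$ or $m_2=1$. The claim
about $N_Y$ is part of Proposition~\ref{LT}.

Finally, if some point has stabilizer $\Z_k$, then its gradient trajectory
lies in $M^{\Z_k}$ and converges to $X$. So $k$ divides a weight of $N_X$, and
$k\leq2$.
\end{proof}

\section{The case that the weight two has multiplicity one}\label{spheres}

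In this section we prove Proposition~\ref{formula}. Assume that we are in case
(C), and let $\beta\in H_2(M;\Z)$ be the class of a gradient sphere in $Q$. The
index of $Y$ is at least four, so $H_2(X;\Z)=H_2(M;\Z)$. Define the integer
$$\rho=\langle c_1(V_1),\beta\rangle .$$
We bound $\rho$ below using an extremal point, and above using holomorphic
spheres.

\begin{lemma}\label{lower}
We have $\sigma(c_1(V_2))=c_1(V_2)$, $\langle c_1(V_2),\beta\rangle=0$, and
$\rho\geq1$.
\end{lemma}

\begin{proof}
Let $x$ be extremal. Let $a$ be the root of $e_2^X(x,\cdot)$, and let
$b_1,\dots,b_m$ be the roots of $e_1^X(x,\cdot)$. At $p=(x,b_1)$, the number
$e_2^X(p)=2(b_1-a)$ has negative real part by Lemma~\ref{order}. The number
$e_2^Y(p)$ has positive real part by \eqref{positive}. So the sign in
Lemma~\ref{euler} is $e_2^X=-e_2^Y$; that is, $c_1(V_2)=-c_1(W_2)$ in $A$. With
\eqref{tau}, this proves the first claim.

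Each $\alpha\in H^2(X)$ extends to a class in $H^2_{S^1}(M)$. By localization
on a gradient sphere in $Q$, the extension restricts to
$-2\langle\alpha,\beta\rangle t$ at the points of $Y$. Hence, in $A$,
$$\alpha\in H_Y\quad\mbox{exactly if}\quad\langle\alpha,\beta\rangle=0 .$$
This proves the second claim. Moreover $\langle u,\beta\rangle=\frac12$, so both
$c_1(V_2)$ and $c_1(V_1)-2\rho u$ lie in $R_X\cap R_Y$.

By Remark~\ref{quotient}, we may choose $x$ so that these two functions vanish
at $x$ and $\re u(x)\geq0$. Then $a=0$, and Lemma~\ref{order} gives
$$2\rho\re u(x)=\re c_1(V_1)(x)=-\sum_i\re b_i>0 .$$
Therefore $\rho>0$.
\end{proof}

Let $\cM$ be the moduli space of stable $J$-holomorphic maps
$f\colon(C,p)\to M$ of genus zero and class $\beta$, with one marked point.
(Studying curves of least degree through a point is a standard method for Fano
manifolds; see \cite{Hw}.) The circle acts on $\cM$. Let $\ev\colon\cM\to M$ be
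the evaluation map, and let $\psi$ be the equivariant first Chern class of the
cotangent line at $p$.

For $\xi\in K_{S^1}(M)$, let $I(\xi)$ be the equivariant index bundle of the
family of Cauchy--Riemann operators on $f^*\xi\otimes\mathcal O(-p)$. It is a
virtual orbibundle on $\cM$. We will only use its equivariant Chern classes.
For global Kuranishi charts on $\cM$, see \cite{AMS,HS}, and for index bundles
in that setting see \cite[Appendix A]{Ca}. The virtual tangent bundle of $\cM$
is
$$\ev^*TM+I(TM)+\operatorname{Def}(C,p)-\operatorname{Aut}(C,p),$$
where the last two terms are the infinitesimal deformations and automorphisms
of the domain. We use the following symplectic version \cite{CL},
\cite[\S5]{Hi} of the formula of Graber and Pandharipande \cite{GP}.

\begin{proposition}[Virtual localization]\label{VL}
There is a linear map $\int_\cM\colon H^*_{S^1}(\cM)\to\C[t]$ with the following
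property. Divide $\cM^{S^1}$ into open and closed subsets $F$. Then there are
linear functionals $\int_F$ on $H^*(F)$ such that
$$\int_\cM\gamma=\sum_F\int_F\frac{\gamma|_F}{e^{S^1}(N_F)}
\quad\mbox{for all }\gamma,$$
where $N_F$ is the part of the virtual tangent bundle which has non-zero weight.
If $F$ is a connected manifold of maps without automorphisms, and the invariant
part of the linearized Cauchy--Riemann operator is onto along $F$, then
$\int_F$ is ordinary integration, up to sign.
\end{proposition}

An invariant holomorphic sphere which does not lie in $M^{S^1}$ covers a
gradient sphere from $X$ to $Y$. Such a sphere has area $\frac12$ if it lies in
$Q$, and area $1$ otherwise. Since $\beta$ has area $\frac12$, the fixed points
of $\cM$ which $\ev$ maps to $X$ form two sets:
\begin{itemize}
\item the set $\cF$ of stable maps to $X$ of class $\beta$;
\item the set $\cG$ of gradient spheres in $Q$, marked at their lowest point.
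\end{itemize}
We identify $\cG$ with $Y$, by sending a sphere to its highest point. Thus
$\ev^*\alpha|_\cG=\sigma(\alpha)$ for $\alpha\in H_X$. By \eqref{tau}, the
tangent line at the marked point has equivariant first Chern class
$T=-e_2^Y$. The Atiyah--Bott fixed point formula on the fibers of $Q$ gives
\begin{equation}\label{index}
(e^T-1)\,\ch^{S^1}I(\xi)\big|_\cG=\sigma\big(\ch^{S^1}\xi|_X\big)-\ch^{S^1}\xi|_Y
\end{equation}
in $H_Y[[t]]$, where $\sigma$ is extended by $\sigma(t)=t$.

The ring $A/(e_1^Y)=H_Y[t]/(e_1^Y)$ is the even cohomology of $\P(W_1)$. For
$\gamma\in H^{\mathrm{even}}_{S^1}(\cM)$, let $\lambda(\gamma)$ be the image of
$\gamma|_\cG$ in this ring. Let $\Res$ denote the coefficient of $t^{-1}$.

\begin{lemma}\label{residue}
Let $N'$ be the index bundle of $f^*N_X\otimes\mathcal O(-p)$ on $\cF$. Then
$$\Res\int_\cF\frac{\gamma|_\cF}{e^{S^1}(N')}=\pm\int_{\P(W_1)}\lambda(\gamma)
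\quad\mbox{for all }\gamma\in H^{\mathrm{even}}_{S^1}(\cM),$$
with a sign which does not depend on $\gamma$.
\end{lemma}

\begin{proof}
We have $N_\cF=\ev^*N_X+N'$. On $\cG$, equations \eqref{tau} and \eqref{index}
give
$$\ch^{S^1}I(TM)=1+e^{-T}+\ch^{S^1}(W_1).$$
The first two terms are cancelled by $\operatorname{Aut}(C,p)$, and
$\operatorname{Def}(C,p)=0$. So $N_\cG$ has the Euler class of $\ev^*N_X+W_1$.

The same calculation shows that, on $\cG$, the invariant part of the linearized
operator has real index $\dim(X)+2=\dim(Q)$. An invariant element of its kernel
is tangent to $Q$, and solves a first order linear ordinary differential
equation along a gradient line. So the invariant kernel has dimension at most
$\dim(Q)$, and the invariant cokernel vanishes.

Now apply Proposition~\ref{VL} to $\gamma\cdot\ev^*[X]$, where $[X]$ is the
equivariant Poincar\'e dual of $X$. Only $\cF$ and $\cG$ contribute, and we
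find that
$$\int_\cF\frac{\gamma|_\cF}{e^{S^1}(N')}\pm\int_Y\frac{\gamma|_\cG}{e_1^Y}$$
is a polynomial in $t$. The residue of the second term is
$\pm\int_{\P(W_1)}\lambda(\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{formula}]
The first equation is in Lemma~\ref{lower}.

For the second, note that $K_{S^1}(M)\to K_{S^1}(X)$ is onto, because the
$K$-theoretic Euler class of $N_Y$ is not a zero divisor; see \cite{HL}. For
$k=1,2$, choose $\xi_k\in K_{S^1}(M)$ which restricts on $X$ to $V_k$ with the
{\em trivial} action. We take $\xi_2$ to be a line bundle, which is possible
since $H^2_{S^1}(M;\Z)=H^2_{S^1}(X;\Z)$. Let $I_k=I(\xi_k)$. By Riemann--Roch
and Lemma~\ref{lower}, $I_1$ has rank $\rho$ and $I_2$ has rank $0$. Also by
Lemma~\ref{lower}, $c_1^{S^1}(\xi_2)|_Y=\sigma(c_1(V_2))$. So \eqref{index}
shows that the Chern character of $I_2$ vanishes on $\cG$.

Extend each element of a basis of $H_X$ to an equivariant class on $M$. Let
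$\cT\subset H^{\mathrm{even}}_{S^1}(\cM)$ be the subalgebra generated by the
pullbacks of these classes under $\ev$, by $\psi$, and by the equivariant Chern
classes of $I_1$ and $I_2$. The restrictions of elements of $\cT$ to $\cF$ do
not involve $t$. The map $\lambda\colon\cT[t]\to A/(e_1^Y)$ is onto. Moreover,
$$e^{S^1}(N')=t^\rho\Big(\sum_jc_j^{S^1}(I_1)\,t^{-j}\Big)
\Big(\sum_jc_j^{S^1}(I_2)\,(2t)^{-j}\Big)\Big|_\cF .$$

Call $a\in\cT$ {\bf null} if $\int_\cF ab=0$ for all $b\in\cT$. If $a$ is null,
then by Lemma~\ref{residue} the class $\lambda(a)$ pairs to zero with all of
$A/(e_1^Y)$. By Poincar\'e duality on $\P(W_1)$, it follows that $\lambda(a)=0$.
In particular, $1$ is not null.

Let $h=\frac12\big(\psi+\ev^*c_1^{S^1}(\xi_2)\big)\in\cT$. Since
$\psi|_\cG=-T=-2t-\sigma(c_1(V_2))$, we have $\lambda(t+h)=0$. Define
$a_j\in\cT$ by the following identity in a formal variable $z$:
\begin{equation}\label{series}
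\sum_{j\geq0}a_jz^j=
\frac{1+hz}{\big(\sum_jc_j^{S^1}(I_1)z^j\big)\big(\sum_jc_j^{S^1}(I_2)(z/2)^j\big)} .
\end{equation}
Then $a_0=1$, and on $\cF$ we have
$$\frac{t+h}{e^{S^1}(N')}=\sum_{j\geq0}a_j\,t^{1-\rho-j}.$$
Apply Lemma~\ref{residue} to $\gamma=(t+h)\,b\,t^i$, for all $b\in\cT$ and
$i\geq0$. Since $\lambda(\gamma)=0$, we find that $a_j$ is null for all
$j\geq2-\rho$. But $a_0$ is not null, so $\rho\leq1$. By Lemma~\ref{lower},
$\rho=1$.

Hence $\lambda(a_j)=0$ for all $j\geq1$. Applying $\lambda$ to \eqref{series}
gives $\lambda(c^{S^1}(I_1))=1+\lambda(h)=1-t$. Since $I_1$ has rank one,
$$\ch^{S^1}I_1\big|_\cG\equiv e^{-t}\pmod{e_1^Y}.$$
Multiply this by $e^T-1$, which is divisible by $e_2^Y$, and use \eqref{index}.
We obtain
$$\sigma(\ch V_1)-\ch^{S^1}\xi_1|_Y=e^{-t}(e^T-1)\quad\mbox{in } A .$$
In $A$ we also have $\ch^{S^1}\xi_1|_Y=\ch^{S^1}\xi_1|_X=\ch V_1$ and
$T=2t+c_1(V_2)$. This is the required formula.
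\end{proof}

\begin{thebibliography}{ORSW}

\bibitem[AMS]{AMS} M.~Abouzaid, M.~McLean, and I.~Smith, \emph{Complex
cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.

\bibitem[Bo]{Bo} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es
principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of
Math. 57 (1953), 115--207.

\bibitem[Ca]{Ca} J.~Cai, \emph{The quartic threefold is symplectically
irrational}, arXiv:2605.29143.

\bibitem[CL]{CL} B.~Chen and A.-M.~Li, \emph{Symplectic virtual localization of
Gromov--Witten invariants}, arXiv:math/0610370.

\bibitem[Ch]{Ch} E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz, and R.~MacPherson,
\emph{Equivariant cohomology, Koszul duality, and the localization theorem},
Invent. Math. 131 (1998), 25--83.

\bibitem[GP]{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual
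classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[HL]{HL} M.~Harada and G.~Landweber, \emph{Surjectivity for Hamiltonian
$G$-spaces in $K$-theory}, Trans. Amer. Math. Soc. 359 (2007), 6001--6025.

\bibitem[HH]{HH} J.-C.~Hausmann and T.~Holm, \emph{Simple Hamiltonian
manifolds}, arXiv:1012.4740.

\bibitem[Hi]{Hi} A.~Hirschi, \emph{Properties of Gromov--Witten invariants
defined via global Kuranishi charts}, arXiv:2312.03625.

\bibitem[HS]{HS} A.~Hirschi and M.~Swaminathan, \emph{Global Kuranishi charts
and a product formula in symplectic Gromov--Witten theory}, arXiv:2212.11797.

\bibitem[Hw]{Hw} J.-M.~Hwang, \emph{Geometry of minimal rational curves on Fano
manifolds}, ICTP Lect. Notes 6 (2001), 335--393.

\bibitem[Li]{Li} H.~Li, \emph{Hamiltonian circle actions with fixed point set
almost minimal}, arXiv:1608.06474.

\bibitem[LOS]{LOS} H.~Li, M.~Olbermann, and D.~Stanley, \emph{One-connectivity
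and finiteness of Hamiltonian $S^1$-manifolds with minimal fixed sets},
arXiv:1010.2505.

\bibitem[LT]{LT} H.~Li and S.~Tolman, \emph{Hamiltonian circle actions with
minimal fixed sets}, arXiv:0905.4049.

\bibitem[ORSW]{ORSW} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde, and
J.~A.~Wi\'sniewski, \emph{Small bandwidth $\C^*$-actions and birational
geometry}, arXiv:1911.12129.

\bibitem[P]{P} T.~Petrie, \emph{Smooth $S^1$ actions on homotopy complex
projective spaces and related topics}, Bull. Amer. Math. Soc. 78 (1972),
105--153.

\bibitem[T]{T} S.~Tolman, \emph{On a symplectic generalization of Petrie's
conjecture}, Trans. Amer. Math. Soc. 362 (2010), 3963--3996.

\end{thebibliography}

\end{document}
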